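# A short proof of the Diestel–Oum General Duality Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel and Oum characterised the separation systems that have a consistent orientation avoiding an arbitrary family of forbidden sets. The obstructions are labelled graphs, which may be taken to be either "cusped" or "constructible". We give a shorter proof of the full three-way equivalence. In one direction every vertex chooses one edge, and we follow the choices. In the other, any maximal set that supports no obstruction is itself the required orientation. The proof does not need the separation system to be finite. We also correct some boundary cases in which the printed statement fails.

## 1. Known results and what is new

The General Duality Theorem is Theorem 6.1 of Diestel and Oum [1]. Theirs is the only proof of it that I know. Later duality theorems use other obstructions and restrict the forbidden family $\mathcal F$:

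- Diestel and Oum [2] require $\mathcal F$ to consist of stars of separations, and impose a separability condition.
- Diestel, Eberenz and Erde [3] treat blocks and profiles.
- Von Bergen and Diestel (see [4, Section 4]) require $\mathcal F$ to be "standard" and "rich".

Graphs in which every cycle has a cusp were studied by Shoesmith and Smiley [5]; see [6] for a recent treatment. We use none of these results.

Our proof replaces both main arguments of [1].

1. **An obstruction excludes an orientation.** In [1] this rests on Lemma 5.1, which takes a maximal constrained path and analyses its end in two cases, each with two subcases. We let every vertex choose its exit edge in advance. Any cycle formed by following these choices is a forbidden one. The lemma, the maximal path and the four cases disappear.

2. **If there is no obstruction, there is an orientation.** In [1] this is an induction over partial orientations. It treats separately inconsistent root sets, complete root sets, inconsistent extensions, and obstructions that do not use the added separation. We take one maximal set. The three rules for building obstructions then give the three properties required of it. There is no induction parameter, so infinite systems are covered as well.

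The remaining step checks that gluing two obstructions gives another. Here the idea is that of [1], and we merge its two verifications into one lemma. The whole proof is Section 3.

The maximal-set argument is Lindenbaum's method from logic, in the form used for multiple-conclusion consequence by Scott [7] and by Shoesmith and Smiley [8]. Gluing plays the role of the cut rule.

## 2. Definitions and statement

A *separation system* is a partially ordered set $S$ with an order-reversing involution $s\mapsto s^*$. In [1] its elements are separations $(A,B)$ of a set $V$. There $(A,B)^*=(B,A)$, and $(A,B)\le(C,D)$ means $A\subseteq C$ and $B\supseteq D$.

Two elements $r,s$, possibly equal, *clash* if $r^*\le s$. This relation is symmetric, and $s$ always clashes with $s^*$. Fix a family $\mathcal F\subseteq 2^S$. A set $O\subseteq S$

- is *consistent* if no $r,s\in O$ clash;
- *avoids* $\mathcal F$ if it has no subset in $\mathcal F$;
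- is an *orientation* if it contains exactly one element of each set $\{s,s^*\}$.

As in [1, Section 7], an element that clashes with itself violates consistency.

### $S$-graphs

Consider a finite connected bipartite graph with vertex classes $N,M$ and at least one edge. Parallel edges are allowed, and two of them form a cycle. The edges at each $m\in M$ are partitioned into two non-empty *sides*, so all leaves lie in $N$. Each edge $e$ has a label $\lambda(e)\in S$. This is an *$S$-graph* (over $\mathcal F$) if:

- **(G1)** for every non-leaf $n\in N$, the set $\{\lambda(e)^*: e\text{ is incident with }n\}$ lies in $\mathcal F$;
- **(G2)** edges on different sides of a vertex $m\in M$ have clashing labels.

In the notation of [1], $\lambda(nm)=\alpha(n,m)$. The label of a leaf is the label of its edge. The graph is *rooted in* $X\subseteq S$ if all its leaf labels lie in $X$. It is *cusped* if:

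- **(C1)** every edge at a leaf is alone on its side;
- **(C2)** every cycle has a *cusp*, that is, a vertex of $M$ at which its two edges lie on the same side.

### Constructible $S$-graphs

The *constructible* $S$-graphs are generated by three rules.

**Links.** If $r$ and $s$ clash, the path $nmn'$ with edge labels $r,s$ is constructible. It is a *twin link* if $r=s$.

**Stars.** Let $\{s_1,\dots,s_k\}\in\mathcal F$ with $k\ge2$, repetitions allowed. Join a centre $n$ to leaves $n_1,\dots,n_k$ by paths $nm_in_i$, with $\lambda(nm_i)=s_i^*$ and $\lambda(n_im_i)=s_i$. This graph is constructible.

**Amalgams.** Let $H',H''$ be disjoint $S$-graphs. Take a non-empty set of leaves of $H'$ labelled $s$ and a non-empty set of leaves of $H''$ labelled $s^*$, each with its edge alone on its side. Delete these leaves and identify all their neighbours to one vertex $m$. The two sides of $m$ consist of the edges from $H'$ and from $H''$, respectively. The result $H$ is an *amalgam*. It is constructible if $H'$ and $H''$ are constructible, $H$ is an $S$-graph, and

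> $(*)$ no leaf of $H$ is labelled $s$ or $s^*$.

Condition $(*)$ is waived if $H'$ or $H''$ is a twin link.

### The theorem

**Theorem 1.** *Let $S$ be a separation system, finite or infinite, and let $\mathcal F$ be any family of finite non-empty subsets of $S$. Let $S^-\subseteq S$ contain every $s$ with $s=s^*$. The following are equivalent.*

*(i) Some consistent orientation of $S$ contains $S^-$ and avoids $\mathcal F$.*

*(ii) No cusped $S$-graph over $\mathcal F$ is rooted in $S^-$.*

*(iii) No constructible $S$-graph over $\mathcal F$ is rooted in $S^-$.*

For finite $S$ this is [1, Theorem 6.1], with four boundary conventions made explicit. Section 4 shows that the statement is false if any one of them is dropped.

- **(a)** We exclude $\emptyset\in\mathcal F$ and $s=s^*\notin S^-$. In both cases (i) fails trivially. The only set separation with $s=s^*$ is $(V,V)$.
- **(b)** Links are constructible. The printed definition omits them, but the proof in [1] uses them as constructible graphs.
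- **(c)** Parallel edges are allowed, since the amalgamations of [1] can create them. For finite $S$, Proposition 3 removes them whenever $\mathcal F$ has no singletons.
- **(d)** Condition $(*)$ is waived for twin links. We use this only if some $s$ with $s\le s^*$ lies outside $S^-$, which never happens in the applications in [1].

## 3. The proof

**Lemma 2.** *An amalgam $H$ of cusped $S$-graphs $H',H''$ is a cusped $S$-graph, unless $H'$ or $H''$ is a twin link and both its leaves are deleted. In that case a side of $m$ is empty, so $H$ is not an $S$-graph.*

*Proof.* Assume that the exception does not occur. If $H'$ is a link, it contributes exactly one edge at $m$. Otherwise no vertex of $H'$ is adjacent to two leaves, since by (C1) and connectedness these three vertices would form all of $H'$. Then $H'$ contributes the sides opposite the deleted edges, which are non-empty and contain no edge at a leaf. The same holds for $H''$. So both sides of $m$ are non-empty, and (C1) holds at $m$.

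The graph $H$ is connected, and all vertices other than $m$ keep their edges, labels and sides. Let $e$ and $f$ be edges at $m$ from $H'$ and $H''$, respectively. By (G2) in these graphs, $\lambda(f)^*\le s^*\le\lambda(e)$. So (G2) holds at $m$.

Finally, $m$ separates the two parts of $H$. Hence a cycle through $m$ has a cusp at $m$, and any other cycle is a cycle of $H'$ or $H''$ and keeps its cusp. ∎

*Proof of Theorem 1.*

**(i) ⇒ (ii).** Let $O$ be as in (i), and consider any $S$-graph rooted in $S^-$. Call an edge *true* if its label lies in $O$.

Every $n\in N$ has a true edge. For a leaf this holds because $S^-\subseteq O$, and otherwise because the set in (G1) is not contained in $O$. Let $n$ choose a true edge. Every $m\in M$ has a side without true edges, by (G2) and consistency. Let $m$ choose an edge on such a side.

Start anywhere, and leave each vertex by its chosen edge until a vertex repeats. The edges used are alternately true and not true, so the walk never turns back along an edge, and it closes a cycle. This cycle enters each of its vertices in $M$ by a true edge and leaves through a side without true edges. So it has no cusp.

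**(ii) ⇒ (iii).** Links and stars are cusped. By Lemma 2, so is every constructible $S$-graph.

**(iii) ⇒ (i).** Let $O\supseteq S^-$ be a maximal subset of $S$ in which no constructible $S$-graph is rooted. (For infinite $S$ it exists by Zorn's lemma, since each graph has finitely many leaves.)

No link is rooted in $O$, so $O$ is consistent. No star is rooted in $O$, so $O$ avoids $\mathcal F$. It remains to show that $O$ meets every set $\{s,s^*\}$.

Suppose $s,s^*\notin O$. By maximality there are constructible $H'$ and $H''$ rooted in $O\cup\{s\}$ and $O\cup\{s^*\}$, respectively. Neither is rooted in $O$, so $H'$ has leaves labelled $s$ and $H''$ has leaves labelled $s^*$. Amalgamate at all these leaves. By Lemma 2 the result is a constructible $S$-graph rooted in $O$, a contradiction.

In the exceptional case of the lemma, say when $H'$ is a twin link, amalgamate instead a copy of $H''$ at each of the two leaves of $H'$ in turn. Here $H''$ is not a twin link, since $s^*\le s\le s^*$ would give $s=s^*\in S^-\subseteq O$. So Lemma 2 applies to both steps and gives the same contradiction. ∎

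## 4. The boundary conventions

Nothing in this section is needed for Theorem 1.

### None of the conventions can be dropped

In each example below (i) fails. Without the convention in question, (iii) would hold.

**(a)** Let $S^-=\emptyset$. Take either $\mathcal F=\{\emptyset\}$, or $\mathcal F=\emptyset$ and $S=\{(V,V)\}$. No $S$-graph is rooted in $S^-$, because a vertex of $N$ could be neither a leaf nor a non-leaf.

**(b)** Let $\mathcal F=\emptyset$ and $S=S^-=\{s,s^*\}$. There are no stars, so without links nothing is constructible.

**(c)** Let $S=\{s,s^*\}$ with $s=(\{1\},\{2\})$. Let $S^-=\emptyset$ and $\mathcal F=\{\{s\},\{s^*\}\}$. By $(*)$, constructible amalgams have no leaves, so they cannot be amalgamated further. Links have both labels, so $(*)$ prevents their use too. Thus every constructible graph rooted in $\emptyset$ is an amalgam of two stars at all their leaves, and it has parallel edges.

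**(d)** Let $V=\{1,2,3\}$, $s=(V,\{1,2\})$ and $t=(\{1\},\{2,3\})$. The only strict relation in $S=\{s,s^*,t,t^*\}$ is $s^*<s$. Let $S^-=\emptyset$ and $\mathcal F=\{\{s^*,t\},\{s^*,t^*\}\}$. Then (i) fails, because $s$ clashes with itself.

Without the waiver, the twin link labelled $s,s$ cannot be used in an amalgam, since $(*)$ would force both its leaves to be deleted. Every other link, and every star, has a leaf labelled $s^*$ or $t^*$. This property passes to amalgams, because one of the two parts loses only leaves labelled $s$ or $t$. So no constructible graph is rooted in $\emptyset$.

Ignoring self-clashes in the definition of consistency, as later papers do, would not rescue the printed statement. The orientation $\{s,t\}$ would then satisfy (i), while Theorem 1 provides a cusped $S$-graph rooted in $\emptyset$.

### Simple graphs

Example (c) uses singletons in $\mathcal F$. These are the only reason to allow parallel edges: without them, the theorem for finite $S$ also holds with all graphs simple. The choice of two minimal undecided separations below is borrowed from the proof of the strong duality theorem in [2].

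**Proposition 3.** *In Theorem 1, let $S$ be finite and let every set in $\mathcal F$ have at least two elements. If (i) fails, then some constructible $S$-graph without parallel edges is rooted in $S^-$.*

*Proof.* If $S^-$ is inconsistent, take a link. Otherwise its down-closure $D$ in $S$ is consistent too, since increasing two clashing elements keeps them clashing.

Call a constructible $S$-graph *tidy* if it is simple and can be built from links and from stars without repeated leaf labels, in such a way that each of its leaves is a leaf of one of these stars. Such a leaf is still joined to the centre of its star by the original path, whose middle vertex still has degree 2. Leaves with the same label belong to different stars. Hence identifying their neighbours creates no parallel edges.

We claim that some tidy graph is rooted in $D$. If not, let $O\supseteq D$ be maximal among the consistent down-closed sets in which no tidy graph is rooted. Every set in $\mathcal F$ gives a tidy star, so $O$ avoids $\mathcal F$. Since (i) fails, there is an $s$ with $s,s^*\notin O$.

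Choose minimal elements $t\le s$ and $r\le s^*$ of $S\setminus O$. Then $t^*,r^*\notin O$, because $t^*\ge s^*$ and $r^*\ge s$. Also $t\ne t^*$, because $t\notin S^-$. So $O\cup\{t\}$ is down-closed and contains no element together with its inverse, which makes it consistent. By maximality some tidy $H_t$ is rooted in $O\cup\{t\}$, and it has a leaf labelled $t$. Define $H_r$ likewise.

If $r=t^*$, amalgamate $H_t$ and $H_r$ at all their leaves labelled $t$ and $r$, respectively. Otherwise take the link labelled $t^*,r^*$, which exists since $t\le s\le r^*$. Amalgamate its first leaf with all leaves of $H_t$ labelled $t$, and then its second leaf with all leaves of $H_r$ labelled $r$. Condition $(*)$ holds throughout, except at the first step when $r=t$, where it is waived. In either case we obtain a tidy graph rooted in $O$. This contradiction proves the claim.

Now take a tidy graph rooted in $D$. For each of its leaf labels $t\notin S^-$ in turn, choose $x\in S^-$ with $t\le x$, and amalgamate all leaves labelled $t$ with the first leaf of a link labelled $t^*,x$. Condition $(*)$ holds because $x\ne t$ and $t^*\notin D$. The new leaves have labels in $S^-$ and are never deleted. So at each step the leaves labelled $t$ are still leaves of different stars, and no parallel edges arise. The final graph is rooted in $S^-$. ∎

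## References

[1] R. Diestel and S. Oum, *Unifying duality theorems for width parameters in graphs and matroids. II. General duality*, arXiv:1406.3798 (2014).

[2] R. Diestel and S. Oum, *Tangle-tree duality in abstract separation systems*, Adv. Math. 377 (2021), 107470.

[3] R. Diestel, P. Eberenz and J. Erde, *Duality theorems for blocks and tangles in graphs*, SIAM J. Discrete Math. 31 (2017), 1514–1528.

[4] H. von Bergen and R. Diestel, *Tangle structure trees II: trees of tangles and tangle-tree duality*, arXiv:2603.17756 (2026).

[5] D. J. Shoesmith and T. J. Smiley, *Theorem on directed graphs, applicable to logic*, J. Graph Theory 3 (1979), 401–406.

[6] R. Di Guardia, O. Laurent, L. Tortora de Falco and L. Vaux Auclair, *Yeo's theorem for locally colored graphs: the path to sequentialization in linear logic*, arXiv:2603.03262 (2026).

[7] D. Scott, *Completeness and axiomatizability in many-valued logic*, Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math. 25, Amer. Math. Soc. (1974), 411–435.

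[8] D. J. Shoesmith and T. J. Smiley, *Multiple-Conclusion Logic*, Cambridge University Press (1978).
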